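\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hR}{h_{\mathbb{R}}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dom}{\mathcal{M}'_d-\mathcal{S}'}

\title{Real Entropy Rigidity by Counting Critical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Filom's theorem that, away from the symmetry locus, real entropy is a continuous function from the moduli space of real rational maps of degree $d$ onto $[0,\log(d)]$, and is constant on connected sets of quasi-conformally conjugate maps. The rigidity is deduced from the continuity of the roots of a polynomial, with no use of Teichm\"uller theory or of Fatou and Julia sets. It holds in every connected family in which each iterate has a constant number of distinct complex critical points.
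\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rational map $f$ of degree $d\geq2$ with real coefficients preserves the circle $\hat\R=\R\cup\{\infty\}$. Its \textit{real entropy} is
\[
\hR(f):=h_{\rm top}\left(f\restriction_{\hat\R}\right).
\]
Let $\mathcal{M}_d(\CC)=\Rat_d(\CC)/\mathrm{PGL}_2(\CC)$ be the space of M\"obius conjugacy classes of rational maps of degree $d$. Write $\mathcal{M}'_d$ for the set of classes containing a real map, and $\mathcal{S}'\subset\mathcal{M}'_d$ for the set of those whose members commute with a M\"obius transformation other than the identity. The classes of maps quasi-conformally conjugate to $f$ form a set $\mathrm{M}(f)$. Our purpose is to give a simpler proof of the main theorem of \cite{Fil}.

\begin{theorem}[Filom]\label{main}
For every $d\geq 2$, real entropy induces a continuous surjection
\[
\hR:\dom\rightarrow[0,\log(d)].
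\]
For each $f\in\R(z)$, it takes a single value on every connected component of $\mathcal{M}'_d\cap\mathrm{M}(f)-\mathcal{S}'$.
\end{theorem}

The last assertion will follow from a stronger one. Let $c_n(f)$ be the number of \textit{distinct} critical points of the iterate $f^{\circ n}$ on the Riemann sphere. These numbers are invariant under topological conjugacy.

\begin{theorem}\label{rigidity}
Let $Y$ be a connected subset of $\Rat_d(\R)$ or of $\dom$. If every $c_n$ is constant on $Y$, then so is $\hR$.
\end{theorem}

The reason is that a real critical point can leave the real circle only together with its mirror image, that is, by splitting. Constancy of $c_n$ forbids this. So each iterate keeps its number of real turning points, and these numbers, together with the topological degree, determine the entropy.

\medskip
\textbf{Motivation.}
Theorem \ref{main} is a starting point for the study of the level sets of $\hR$, which has been pursued in degree two in \cite{Fil2,FP,Gao}. Filom proves the rigidity in the Teichm\"uller space of $f$ constructed by McMullen and Sullivan \cite{McS}. He attaches to each real deformation an element of the modular group of $f$. He then uses the discreteness of that group, the density of repelling cycles in the Julia set, and the classification of the dynamics on the Fatou set. For surjectivity he appeals to the parametrization of real polynomials by their critical values \cite{MTr}. None of this is needed below. We keep only two general facts about circle maps, (A) and (B) at the end of this introduction. Both are also quoted in \cite{Fil}, and the rigidity uses only (A).

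The elementary ideas we use have a history. That lap numbers in a family change only through critical relations is familiar from the work of Milnor and Thurston \cite{MTh}. Balibrea and Oliveira use this principle for a one-parameter family of Newton maps on $\hat\R$ \cite[Lemma 7.1]{BO}. That a constant number of distinct complex roots forces a constant number of real roots is the observation behind Collins's cylindrical decomposition \cite{Col}, \cite[\S5.1]{BPR}, and Lemma \ref{count} is an instance of it. Our contribution is to apply it to the critical points of all iterates along a conjugacy class. This removes any need to know what a conjugacy does to the real circle.

\medskip
\textbf{Outline.}
In \S\ref{setup} we express the real entropy through turning points, pass from real maps to the moduli space, and prove continuity and surjectivity. Theorems \ref{rigidity} and \ref{main} are proved in \S\ref{proofs}.

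\medskip
\textbf{Notation and Terminology.}
The spaces $\Rat_d(\R)\subset\Rat_d(\CC)$ carry the usual topology of coefficients. We give $\mathcal{M}_d(\CC)$ the quotient topology and its subsets the subspace topology.\footnote{The inclusion of the orbifold $\mathrm{M}(f)$ into $\mathcal{M}_d(\CC)$ is continuous. Hence Theorem \ref{main} also covers components taken in the orbifold topology.} The class of $f$ is $\langle f\rangle$, and $\Aut(f)$ is the group of M\"obius transformations commuting with $f$. Disks and diameters refer to the spherical metric.

Counted with multiplicity, the fixed points and the critical points of $F\in\Rat_D(\CC)$ are the roots of binary forms of degrees $D+1$ and $2D-2$ which depend continuously on the coefficients of $F$. Both multisets therefore move continuously with $F$. We refer to this as \textit{continuity of roots}.

A \textit{turning point} of a continuous, piecewise strictly monotone circle map $F$ is a point at which $F$ is not locally injective. The \textit{lap number} $l(F)$ is the least number of points whose removal cuts the circle into open arcs on each of which $F$ is injective. The two facts we quote concern such maps.
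\begin{enumerate}
\item[(A)] (Misiurewicz--Szlenk \cite[Theorem 1$'$]{MS}.) One has
\[
h_{\rm top}(F)=\lim_{n\to\infty}\tfrac1n\log l(F^{\circ n}).
\]
\item[(B)] (Misiurewicz \cite{Mis}.) On the set of such maps that are $C^1$ and have at most a given number of turning points, $h_{\rm top}$ is continuous in the $C^1$ topology.\footnote{We apply (B) only to sequences converging in the $C^\infty$ topology. For these it also follows from the semicontinuity theorems in \cite[Chapter 4]{ALM} and \cite{Yom}.}
\end{enumerate}

\section{The entropy function on the moduli space}\label{setup}

\subsection{Turning points}
For a real rational map $f$, let $t(f)$ be the number of turning points of $f\restriction_{\hat\R}$, and let $s(f)$ be the absolute value of its topological degree. The turning points are exactly the points of $\hat\R$ at which the local degree of $f$ is even.

\begin{lemma}\label{formula}
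For $f\in\Rat_d(\R)$,
\begin{equation}\label{entropy}
\hR(f)=
\begin{cases}
\log s(f)&\text{if }t(f)=0,\\[1mm]
\displaystyle\lim_{n\to\infty}\tfrac1n\log t(f^{\circ n})&\text{if }t(f)>0.
\end{cases}
\end{equation}
In particular, $0\leq\hR(f)\leq\log(d)$.
\end{lemma}

\begin{proof}
If $t(f)=0$, then $f\restriction_{\hat\R}$ is a covering and $l(f^{\circ n})=s(f)^n$. Otherwise fix a turning point $p$ of $f$. Local degrees multiply under composition, so the turning points of $f^{\circ(n+1)}$ include those of $f^{\circ n}$ and all $x\in\hat\R$ with $f^{\circ n}(x)=p$. On each arc between them, $f^{\circ n}$ is locally injective with values in the interval $\hat\R-\{p\}$, and hence injective. Thus
\[
t(f^{\circ n})\leq l(f^{\circ n})\leq t(f^{\circ(n+1)}).
\]
In both cases (A) gives \eqref{entropy}. Finally, $s(f)\leq d$ and $t(f^{\circ n})\leq 2d^n-2$.
\end{proof}

\subsection{Real representatives}
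Suppose that $f$ and $\alpha\circ f\circ\alpha^{-1}$ are both real, where $\alpha$ is a M\"obius transformation. Conjugating coefficients shows that $\alpha^{-1}\circ\bar\alpha\in\Aut(f)$. If $\Aut(f)$ is trivial, then $\alpha=\bar\alpha$, so $\alpha$ preserves $\hat\R$ and conjugates the two circle maps. By this standard observation, also made in \cite[\S2.1]{Fil}, the quantities $\hR(f)$, $s(f)$ and $t(f^{\circ n})$ define functions on $\dom$. Their continuity can be tested on real maps.

\begin{lemma}\label{descent}
A function $\phi:Y\to\R$ on a subset $Y\subseteq\mathcal{M}'_d$ is continuous provided that $g\mapsto\phi(\langle g\rangle)$ is continuous on $\{g\in\Rat_d(\R)\mid\langle g\rangle\in Y\}$.
\end{lemma}

\begin{proof}
The projection $\Rat_d(\CC)\to\mathcal{M}_d(\CC)$ is open, being the quotient by a group action. Hence $Y$ is first countable, and every convergent sequence in $Y$ is the image of a convergent sequence $f_k\to f$ of complex maps. It suffices to show that, along a subsequence, these can be replaced by real maps $g_k\to g$ in the same classes.

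Being conjugate to a real map, $f_k$ commutes with the reflection in a circle $C_k$. We claim that the diameters of the $C_k$ do not tend to zero. Otherwise, along a subsequence, the $C_k$ bound closed disks shrinking to a point $p$. By symmetry, the $k^{\rm th}$ disk contains at least half of the $d^n+1$ fixed points of $f_k^{\circ n}$, counted with multiplicity. By continuity of roots, $p$ is a fixed point of $f^{\circ n}$ of multiplicity at least $(d^n+1)/2$ for every $n$. The case $n=1$ gives $f(w)=w+aw^m+\cdots$ in a coordinate centered at $p$, with $a\neq0$ and $m\geq2$. But then $f^{\circ n}(w)=w+naw^m+\cdots$, so the multiplicity is $m$ for all $n$, a contradiction.\footnote{This last step is borrowed from the classical proof that a rational map of degree at least two has infinitely many periodic points.}

Along a subsequence we may therefore choose three points on $C_k$ with three distinct limits. The M\"obius transformations $\beta_k$ taking them to $0,1,\infty$ converge to a M\"obius transformation $\beta$, and $\beta_k(C_k)=\hat\R$. The maps $g_k=\beta_k\circ f_k\circ\beta_k^{-1}$ are real, and so is their limit $g=\beta\circ f\circ\beta^{-1}$.
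\end{proof}

\subsection{Continuity and range}

\begin{proposition}\label{properties}
The function $\hR:\dom\to[0,\log(d)]$ is continuous and onto.
\end{proposition}

\begin{proof}
Convergence in $\Rat_d(\R)$ implies $C^\infty$ convergence on $\hat\R$, and there are at most $2d-2$ turning points. So continuity follows from (B) and Lemma \ref{descent}.

For surjectivity, consider the convex set $\mathcal{P}$ of real polynomials
\[
P(z)=a_dz^d+\dots+a_0\qquad\text{with}\quad a_d>0,\quad a_{d-1}=0,\quad a_0<0.
\]
Let $P\in\mathcal{P}$ and $\alpha\in\Aut(P)$. If $q=\alpha(\infty)$ were finite, it would be a fixed point of local degree $d$, so that $P(z)=q+a_d(z-q)^d$. Then $a_{d-1}=0$ would give $q=0$ and $a_0=0$. Thus $\alpha$ is affine. It fixes the barycenter $0$ of the roots of $P'$, and therefore also $P(0)\neq0$. Hence $\alpha$ is the identity. So $\mathcal{P}$ projects to a connected subset of $\dom$, and it remains to find the values $0$ and $\log(d)$ on $\mathcal{P}$.

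Take first $P(z)=z^d-1$. For odd $d$ it is a homeomorphism of $\hat\R$. For even $d$ it omits the values below $-1$, and the turning points of $P^{\circ n}$ are $\infty,0,\pm x_1,\dots,\pm x_{n-1}$, where $x_1=1$ and $x_{j+1}=(1+x_j)^{1/d}$. In both cases $\hR(P)=0$ by \eqref{entropy}.

Next take
\[
P(z)=\lambda\left(z-\tfrac{d(d-1)}{2}\right)(z+1)(z+2)\cdots(z+d-1),
\]
which lies in $\mathcal{P}$ for $\lambda>0$. Fix disjoint compact intervals $I_1,\dots,I_d$, each with one of the $d$ simple roots in its interior. For large $\lambda$, every $P(I_i)$ contains all the $I_j$. Each point of $I_1$ then has $d^n$ real preimages under $P^{\circ n}$. So $l(P^{\circ n})\geq d^n$, and $\hR(P)=\log(d)$ by (A) and Lemma \ref{formula}.
\end{proof}

\section{Rigidity through critical points}\label{proofs}

\begin{lemma}\label{count}
Let $F_k\to F$ in $\Rat_D(\R)$, and suppose that every $F_k$ has the same number of distinct complex critical points as $F$. Then $t(F_k)=t(F)$ for large $k$.
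\end{lemma}

\begin{proof}
Choose disjoint open disks centered at the critical points of $F$, so small that those with non-real centers miss $\hat\R$. By continuity of roots, for large $k$ all critical points of $F_k$ lie in these disks, and each disk carries the same total multiplicity for $F_k$ as for $F$. In particular, each disk contains a critical point of $F_k$. There are as many disks as distinct critical points of $F_k$, so each disk contains exactly one. The local degree of $F_k$ at that point equals the local degree of $F$ at the center.

A disk with real center is invariant under complex conjugation, as is the critical set of $F_k$. The only critical point of $F_k$ in such a disk is therefore real. The other disks contain no real points. So $F_k$ and $F$ have equally many points of even local degree on $\hat\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Fix $n$, and let $g_k\to g$ be real maps that belong to $Y$, or whose classes do. Lemma \ref{count}, applied to $g_k^{\circ n}\to g^{\circ n}$, gives $t(g_k^{\circ n})=t(g^{\circ n})$ for large $k$. Also $s(g_k)=s(g)$ for large $k$, since uniformly close circle maps are homotopic. Thus $t(g^{\circ n})$ and $s(g)$ are continuous functions on $Y$; for $Y\subseteq\dom$ we use Lemma \ref{descent} here. They are integer-valued and $Y$ is connected, so they are constant. As this holds for every $n$, formula \eqref{entropy} shows that $\hR$ is constant on $Y$.
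\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{properties}. The critical points of $g^{\circ n}$ are the points of the sphere at which it is not locally injective. A homeomorphism of the sphere conjugating $f$ to $g$ therefore carries the critical set of $f^{\circ n}$ onto that of $g^{\circ n}$. Hence every $c_n$ is constant on $\mathrm{M}(f)$, and Theorem \ref{rigidity} applies to each connected component of $\mathcal{M}'_d\cap\mathrm{M}(f)-\mathcal{S}'$.
\end{proof}

\begin{example}
The polynomial $z^2+a$ has $c_n=2^n$ for all $n$ whenever $0$ is not periodic. So Theorem \ref{rigidity} applies to the whole ray $a>0$, although two fixed points collide at $a=\frac14$ and the conjugacy class changes there. The same counts hold for $a<-2$. The real entropy is $0$ on the first ray and $\log(2)$ on the second (cf.\ \cite[\S4.1]{Fil}), so connectedness cannot be dropped.
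\end{example}

\end{document}
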